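\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem*{definition}{Definition}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A fixed point in place of shooting: Entire solutions of weighted poly-harmonic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Villavert's theorem that a non-degenerate poly-harmonic system has a positive radial ground state whenever its Navier problem has no radial solution on any ball. We add $\varepsilon$ to the source terms, prescribe the size of the solution at the origin, and leave the radius of the ball free. The resulting problem is always solvable, by Schauder's theorem, and the limit $\varepsilon\to0$ is either a Navier solution or an entire one. No target map, degree computation or Lipschitz condition is needed. The original statement requires three corrections, and we show by examples that none can be omitted. The applications to weighted Hardy--Littlewood--Sobolev systems are recovered in full.
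\end{abstract}

{\small\noindent{\bf Keywords:} Hardy--Littlewood--Sobolev systems; Navier problem; Poly-harmonic systems; Radial solutions; Schauder's fixed point theorem.\\
\noindent{\bf Mathematics Subject Classification:} 35B08; 35B09; 35J48; 47H10.}

\section{Introduction}

This paper concerns positive solutions of the system
\begin{equation}\label{general}
(-\Delta)^{k_i}u_i=f_i(|x|,u_1,\ldots,u_L)\ \text{ in }\R^n\setminus\{0\},\qquad i=1,\ldots,L,
\end{equation}
where $n\ge3$ and the $f_i$ are non-negative. Villavert \cite[Theorem 1]{V} showed that, under non-degeneracy conditions, a ground state exists as soon as the Navier problem has no radial solution on any ball. His proof shoots from the origin and records, by a target map, where each trajectory first meets the boundary of the positive cone or tends at infinity. One needs a well-posed singular initial value problem, the continuity of the target map in three separate cases, and a degree computation on a simplex. The aim is to find initial data for which all components vanish together.

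We build the simultaneous vanishing into the problem instead. Given a trial function, we integrate its source terms outward from the origin and stop when the total decrease of all components equals a prescribed number $a$. We then choose the constants of integration so that every component is zero at that radius. If $\varepsilon>0$ is added to the sources, the stopping radius is finite and continuous, so this procedure has a fixed point. Letting $\varepsilon\to0$ gives a non-negative solution on a ball of finite or infinite radius. Non-degeneracy is used only afterwards, to check the positivity and decay of this one solution.

The model examples are the weighted Hardy--Littlewood--Sobolev (HLS) equation
\begin{equation}\label{HLSeq}
(-\Delta)^ku=|x|^{-\sigma}u^p
\end{equation}
and the weighted HLS system
\begin{equation}\label{HLSsys}
(-\Delta)^ku=|x|^{-\sigma_1}v^q,\qquad(-\Delta)^kv=|x|^{-\sigma_2}u^p .
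\end{equation}
For the Lane--Emden system, where $k=1$ and $\sigma_1=\sigma_2=0$, existence was obtained by shooting in Serrin and Zou \cite{SZ}. Liu, Guo and Zhang \cite{LGZ} brought in degree theory to treat higher orders. Li \cite{Li} formulated the target map and the general principle for autonomous systems, which \cite{V} extends to \eqref{general}. The method was developed further in \cite{CL,LV1,LV2}, partly for sign-changing sources, which we do not consider; see \cite{CHL} for a survey. The proofs of the general principle known to us all follow this route. The existence result of \cite{V} for \eqref{HLSsys} is also used in the recent work \cite{Le} on the poly-harmonic H\'enon--Lane--Emden conjecture.

Several of our ingredients are borrowed. The reduction to second order and the normalization of the sum of the initial values are those of \cite{Li,V}. Fixing the size of the unknown while freeing a parameter, and perturbing a positive operator to make it strictly positive, are classical devices for nonlinear eigenvalue problems \cite{Kr}. For pure powers, where scaling is available, entire solutions have been obtained as limits of solutions of auxiliary problems on balls \cite{NY,LLZ}. Our contribution is the free-radius map \eqref{T}, which needs no scaling.

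Section \ref{prelim} states the results and compares the hypotheses with those of \cite{V}. Section \ref{main} contains the whole proof of the main theorem. Section \ref{rest}, on which that proof does not depend, gives the counterexamples and the application to \eqref{HLSeq} and \eqref{HLSsys}.

\section{Preliminaries and Main Results}\label{prelim}

Let $\R_+=[0,\infty)$ and $\|v\|=\sum_i|v_i|$. We write $v>0$ if all components of $v$ are positive, and we identify a radial function with its profile in $r=|x|$. The orders $k_i\ge1$ are integers, and $F=(f_1,\ldots,f_L)$. Keeping the labels of \cite{V}, whose conditions (b) and (c) we will not need, we assume:
\begin{enumerate}
\item[(a)] $F:(0,\infty)\times\R^L_+\to\R^L_+$ is continuous;
\item[(d)] for some $a>0$, the function $M(r)=\max\{\|F(r,v)\|:v\in\R^L_+,\ \|v\|\le a\}$ satisfies $\int_0^1rM(r)\,dr<\infty$.
\end{enumerate}

\noindent{\bf Non-degeneracy conditions:}
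\begin{enumerate}
\item[(i)] For each $v\in\partial\R^L_+\setminus\{0\}$ there are $\lambda,\delta>0$ and $\sigma>-2$ such that
\[
\sum_{i:\,v_i=0}f_i(r,z)\ge\lambda r^{\sigma}\quad\text{for all $r>0$ and $z\in\R^L_+$ with $\|z-v\|<\delta$}.
\]
\item[(ii$'$)] For each $v>0$, $\ \displaystyle\liminf_{r\to\infty,\ z\to v}r^2\|F(r,z)\|>0$.
\end{enumerate}

The Navier problem on the ball $B_R=B_R(0)$ is
\begin{equation}\label{navier}
\left\{\begin{array}{ll}
(-\Delta)^{k_i}u_i=f_i(|x|,u)&\text{in }B_R\setminus\{0\},\\
u_i>0&\text{in }B_R,\\
u_i=\Delta u_i=\cdots=\Delta^{k_i-1}u_i=0&\text{on }\partial B_R,\qquad i=1,\ldots,L.
\end{array}\right.
\end{equation}

\begin{definition}
A solution of \eqref{general} or \eqref{navier} is \emph{regular} if each $u_i$ is of class $C^{2k_i}$ in the punctured domain and $u_i,\Delta u_i,\ldots,\Delta^{k_i-1}u_i$ extend continuously to its closure.
\end{definition}

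\begin{theorem}\label{thm1}
Assume {\rm(a)}, {\rm(d)} and {\rm(i)}, and suppose that \eqref{navier} has no regular radial solution for any $R>0$. Then \eqref{general} has a bounded regular radial solution with $u>0$ in $\R^n$. If {\rm(ii$'$)} also holds, then $u(x)\to0$ uniformly as $|x|\to\infty$.

If $M(r)=O(r^{-\tau})$ as $r\to0$ for some $\tau<1$, it suffices to exclude radial solutions of \eqref{navier} with
\begin{equation}\label{class}
u_i\in C^{2k_i}(B_R\setminus\{0\})\cap C^{2k_i-1}(\overline{B_R}).
\end{equation}
\end{theorem}

\begin{remark}\label{compare}\rm
In the arXiv version of \cite{V}, Theorem 1 assumes (a) and (i), together with (b) positivity of $F$ and (c) a local Lipschitz condition, both in the interior, and
\begin{center}
(ii)\quad if $F(r,v)\to0$ as $r\to\infty$, then $v\in\partial\R^L_+$.
\end{center}
It excludes Navier solutions only in the class \eqref{class}. Read literally, that statement is false. We correct it in three places, and Section \ref{examples} shows that it fails if any one correction is omitted.
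\begin{enumerate}[1.]
\item \emph{The origin.} The proof in \cite{V} takes for granted that the initial value problem at $r=0$ is solvable, and (d) is our substitute for this tacit assumption. It holds if $F$ is continuous up to $r=0$, and for all weights $r^{-\sigma}$ with $\sigma<2$. If $F$ is non-decreasing in $u$, it is necessary for that solvability.
\item \emph{The class.} For weights as singular as $r^{-1}$, the trajectories shot in \cite{V} are regular but need not satisfy \eqref{class}. It is then regular solutions that must be excluded. For milder weights we keep \eqref{class}.
\item \emph{The decay.} Condition (ii) allows $F$ to be integrably small at infinity apart from thin spikes, and (ii$'$) rules this out. Condition (ii) implies (ii$'$) whenever $\|F(r,z)\|$ has a limit in $[0,\infty]$ as $(r,z)\to(\infty,v)$, for each $v>0$. This covers autonomous systems and power weights. Existence needs neither condition.
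\end{enumerate}
In \cite{V} the non-degeneracy conditions may also be imposed after the reduction to second order. Theorem \ref{thm1} covers this reading: apply it to the reduced system, whose positive Dirichlet solutions solve \eqref{navier}. If some $k_i\ge2$, one source of that system is itself an unknown, so (ii$'$) is automatic.
\end{remark}

The corrections cost nothing in the applications, because the Pohozaev argument of \cite{V} works for regular solutions.

\begin{theorem}\label{thm2}
Let $1\le k<n/2$ be an integer, $p,q>0$, $\sigma_1,\sigma_2<2$, and
\begin{equation}\label{super}
\frac{n-\sigma_1}{q+1}+\frac{n-\sigma_2}{p+1}\le n-2k.
\end{equation}
Then the Navier problem for \eqref{HLSsys} has no regular radial solution on any ball.
\end{theorem}

We thus recover Corollaries 1 and 2 of \cite{V}, with no separate argument for $k=1$.

\begin{corollary}\label{cor}
Under the hypotheses of Theorem \ref{thm2}, system \eqref{HLSsys} has a positive radial solution of class $C(\R^n)\cap C^{2k}(\R^n\setminus\{0\})$ tending to zero at infinity. So does equation \eqref{HLSeq} if $1\le k<n/2$, $\sigma<2$ and $p\ge(n+2k-2\sigma)/(n-2k)$.
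\end{corollary}

\section{Proof of Theorem \ref{thm1}}\label{main}

We use the Schauder--Tychonoff theorem \cite{Ty}: a continuous map of a non-empty compact convex subset of a Hausdorff locally convex space into itself has a fixed point.

For a continuous $g\ge0$ with $tg(t)$ integrable near $0$, put $Kg(0)=0$ and
\begin{equation}\label{K}
Kg(r)=\frac1{n-2}\int_0^rt\Big(1-\frac{t^{n-2}}{r^{n-2}}\Big)g(t)\,dt,
\quad\text{so that}\quad
(Kg)'(r)=r^{1-n}\int_0^rt^{n-1}g(t)\,dt .
\end{equation}
Then $Kg$ is continuous and non-decreasing, $\Delta Kg=g$ for $r>0$, and $K1=r^2/(2n)$. If $0\le g\le m$, the increments of $Kg$ are at most those of $Km$. On vectors, $K$ acts componentwise.

\begin{lemma}\label{key}
Let $G:(0,\infty)\times\R^N_+\to\R^N_+$ be continuous and let $a>0$. Suppose that $m(r)=\max_{\|v\|\le a}\|G(r,v)\|$ satisfies $\int_0^1rm(r)\,dr<\infty$. Then there are $R\in(0,\infty]$ and a continuous $w:[0,\infty)\to\R^N_+$ with $\|w\|\le\|w(0)\|=a$ such that
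\begin{equation}\label{IE}
w=w(0)-K[G(\cdot,w)]\ \text{ on }[0,R),\qquad\text{and}\qquad w(R)=0\ \text{ if }R<\infty.
\end{equation}
\end{lemma}

\begin{proof}
Put $\omega=K(m+N)$. Let $X$ be the set of functions $w:[0,\infty)\to\R^N_+$ with
\[
\|w(r)\|\le a,\qquad\|w(r)-w(s)\|\le\omega(r)-\omega(s)\qquad(0\le s\le r).
\]
It is non-empty and convex, and by the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence.

Fix $\varepsilon\in(0,1]$. For $w\in X$ let
\[
h=K\big[G(\cdot,w)+(\varepsilon,\ldots,\varepsilon)\big].
\]
The function $\|h(r)\|=K\|G(\cdot,w)\|(r)+N\varepsilon r^2/(2n)$ increases strictly from $0$ to $\infty$, so $\|h(\rho)\|=a$ for exactly one $\rho>0$. Define
\begin{equation}\label{T}
Tw(r)=h(\rho)-h(\min\{r,\rho\}).
\end{equation}
The components of $h$ are non-decreasing, and the increments of $\|h\|$ are at most those of $\omega$. Hence $Tw\in X$.

If $w_j\to w$ in $X$, then $h_j\to h$ locally uniformly, by dominated convergence in \eqref{K}. Since $\|h(\rho-\eta)\|<a<\|h(\rho+\eta)\|$ for every small $\eta>0$, also $\rho_j\to\rho$. Thus $T$ is continuous, and it has a fixed point $w_\varepsilon$. Writing $R_\varepsilon$ for the corresponding $\rho$, we have
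\[
\|w_\varepsilon(0)\|=a,\qquad w_\varepsilon(R_\varepsilon)=0,\qquad
w_\varepsilon=w_\varepsilon(0)-K\big[G(\cdot,w_\varepsilon)+(\varepsilon,\ldots,\varepsilon)\big]\ \text{ on }[0,R_\varepsilon].
\]

Choose a sequence $\varepsilon\to0$ along which $w_\varepsilon\to w$ in $X$ and $R_\varepsilon\to R\in[0,\infty]$. Then $\|w(0)\|=a$. If $R<\infty$, then $w(R)=\lim w_\varepsilon(R_\varepsilon)=0$, which also shows that $R\ne0$. Dominated convergence gives \eqref{IE}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm1}}]
Apply Lemma \ref{key}, with the number $a$ from (d), to the second-order system
\[
-\Delta w_{i,j}=w_{i,j+1}\quad(1\le j<k_i),\qquad-\Delta w_{i,k_i}=f_i(r,u),\qquad u:=(w_{1,1},\ldots,w_{L,1}).
\]
This is allowed because $m\le a+M$. By \eqref{IE}, all $w_{i,j}$ are non-increasing on $[0,R)$. Successive differentiation shows that $u_i\in C^{2k_i}$ and $w_{i,j}=(-\Delta)^{j-1}u_i$ for $0<r<R$, up to $r=R$ if $R$ is finite. So $u$ is a bounded regular solution of the equations in \eqref{general} for $0<|x|<R$.

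\emph{Positivity.} Suppose that a component of $w$ vanishes at some $r_0<R$. Then it vanishes on $[r_0,R)$, and so does its derivative on $(r_0,R)$. By the second formula in \eqref{K}, its source vanishes on all of $(0,R)$, and hence so does the component. Consequently, if $u_i$ has a zero in $[0,R)$, then $w_{i,1},\ldots,w_{i,k_i}$ and $f_i(r,u(r))$ all vanish identically there. In particular $u(0)\ne0$, because $w(0)\ne0$. If $u(0)$ had a zero component, then
\[
\sum_{i:\,u_i(0)=0}f_i(r,u(r))=0\qquad(0<r<R),
\]
contradicting (i) for small $r$. Thus $u(0)>0$, and therefore $u>0$ on $[0,R)$.

\emph{Existence.} If $R$ were finite, $u$ would be a regular radial solution of \eqref{navier}. Hence $R=\infty$.

\emph{Decay.} By \eqref{IE}, $K\|F(\cdot,u)\|\le a$ on $[0,\infty)$. Monotone convergence in \eqref{K} gives
\[
\int_0^\infty t\,\|F(t,u(t))\|\,dt\le(n-2)a,\qquad\text{so}\qquad\liminf_{r\to\infty}r^2\|F(r,u(r))\|=0 .
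\]
The monotone function $u$ has a limit $v\in\R^L_+$ at infinity. Condition (i) excludes $v\in\partial\R^L_+\setminus\{0\}$, and (ii$'$) excludes $v>0$. Hence $v=0$.

\emph{The class \eqref{class}.} If $M=O(r^{-\tau})$ with $\tau<1$, then $F(|x|,u)\in L^s_{\rm loc}(B_R)$ for some $s>n$. Since $w$ is bounded and $r^{n-1}w'\to0$ as $r\to0$, the second-order equations hold in $B_R$ in the sense of distributions. Recall that $\Delta z\in W^{l,s}_{\rm loc}$ implies $z\in W^{l+2,s}_{\rm loc}$ for $1<s<\infty$ \cite[Chapter 9]{GT}. Applying this $k_i$ times gives $u_i\in W^{2k_i,s}_{\rm loc}(B_R)\subset C^{2k_i-1}(B_R)$. So if $R$ is finite, $u$ satisfies \eqref{class}.
\end{proof}

\section{The Remaining Proofs}\label{rest}

We use the following fact. If $z$ is a bounded radial solution of $-\Delta z=g\ge0$ in a punctured ball, with $g$ continuous for $r>0$, then
\begin{equation}\label{rep}
tg(t)\text{ is integrable near }0\qquad\text{and}\qquad z=z(0+)-Kg.
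\end{equation}
Indeed, $r^{n-1}z'$ is monotone, and its limit at $0$ must be zero because $z$ is bounded. Two integrations give \eqref{rep}.

\subsection{Necessity of the Corrections}\label{examples}

In the three examples below $L=k_1=1$, so (i) is vacuous. Each of them satisfies (a), (b), (c) and (ii), with a Lipschitz constant independent of $r$.

\begin{enumerate}[1.]
\item Let $f=1+r^{-2}$, which satisfies (ii$'$) but not (d). By \eqref{rep}, problem \eqref{navier} has no bounded radial solution. Yet there is no positive radial entire solution, since $(r^{n-1}u')'\le-r^{n-1}$ forces $u\to-\infty$.

\item Let $f=1+r^{-1}$, which satisfies (d) and (ii$'$). By \eqref{rep}, a bounded radial solution has $u'(0+)=-1/(n-1)\neq0$, so it is not $C^1$ at the origin. Thus \eqref{navier} has no radial solution of class \eqref{class}. As before, there is no positive radial entire solution.

\item Let $f=b(r)u$, where $b:[0,\infty)\to(0,1]$ is continuous, $b(j)=1$ for all integers $j\ge1$, and $\int_0^\infty tb(t)\,dt\le(n-2)/2$. Then (d) holds. By \eqref{rep}, every bounded positive radial solution satisfies $u\ge u(0+)(1-Kb)\ge u(0+)/2>0$. So \eqref{navier} has no regular radial solution, but no bounded positive radial entire solution tends to zero.
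\end{enumerate}

Finally, suppose that $F$ is non-decreasing in $u$ and that \eqref{general} has a regular radial solution near the origin with $u(0)>0$. Take $0<a<\min_iu_i(0)$. Then $M(r)\le\|F(r,u(r))\|$ for small $r$, and \eqref{rep}, applied to each $(-\Delta)^{k_i-1}u_i$, gives (d). This justifies the claim made in Remark \ref{compare}.

\subsection{Non-existence on Balls}

The following is a radial form of the Rellich--Pohozaev argument of \cite{Mi,V}. We include it to cover regular solutions.

\begin{proof}[{\bf Proof of Theorem \ref{thm2}}]
Suppose that $(u,v)$ is a regular radial solution on $B_R$. Put $w_j=(-\Delta)^{j-1}u$ and $w_{k+j}=(-\Delta)^{j-1}v$ for $1\le j\le k$. Then $-\Delta w_j=g_j$, where
\[
g_k=r^{-\sigma_1}w_{k+1}^q,\qquad g_{2k}=r^{-\sigma_2}w_1^p,\qquad g_j=w_{j+1}\ \text{ otherwise}.
\]
Apply \eqref{rep} successively downward from $j=k$ and from $j=2k$. This shows that $w_j>0$ on $[0,R)$, that $w_j'(R)<0$, and that $w_j'=O(r^{1-\mu})$ as $r\to0$, where $\mu=\max\{0,\sigma_1,\sigma_2\}<2$. Hence all boundary terms at $r=0$ below vanish.

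Write $j^*=2k+1-j$ and
\[
Q=\sum_{j=1}^kw_j'w_{j^*}',\qquad
H(r,w)=\frac{r^{-\sigma_1}w_{k+1}^{q+1}}{q+1}+\frac{r^{-\sigma_2}w_1^{p+1}}{p+1}+\sum_{j=1}^{k-1}w_{j+1}w_{j^*}.
\]
Since $\partial H/\partial w_j=g_{j^*}$ for $1\le j\le 2k$, the equations give
\begin{equation}\label{poh}
\big(r^n(Q+H)\big)'=r^{n-1}\big((2-n)Q+nH+r\,\partial_rH\big).
\end{equation}
For $1\le j\le k$, integration by parts gives
\[
E_j:=\int_0^Rr^{n-1}w_j'w_{j^*}'\,dr=\int_0^Rr^{n-1}g_jw_{j^*}\,dr=\int_0^Rr^{n-1}g_{j^*}w_j\,dr .
\]
For $j<k$ we have $g_jw_{j^*}=w_{j+1}w_{j^*}=g_{(j+1)^*}w_{j+1}$, so all the $E_j$ have a common value $E>0$. The first two numerators in $H$ are $g_kw_{k^*}$ and $g_{1^*}w_1$. Integrating \eqref{poh} therefore yields
\[
0<R^nQ(R)=\Big(k(2-n)+(k-1)n+\frac{n-\sigma_1}{q+1}+\frac{n-\sigma_2}{p+1}\Big)E,
\]
which contradicts \eqref{super}.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

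Since the weight exponents are less than $2$, both \eqref{HLSeq} and \eqref{HLSsys} satisfy (a), (d) and (ii$'$). Condition (i) is vacuous for \eqref{HLSeq}. For \eqref{HLSsys} it holds because, near a point where just one unknown vanishes, the source of that unknown is at least a positive multiple of $r^{-\sigma_1}$ or $r^{-\sigma_2}$.

Theorem \ref{thm2} excludes Navier solutions of \eqref{HLSsys}. It also excludes those of \eqref{HLSeq}: such a solution $u$ would give a solution $(u,u)$ of \eqref{HLSsys} with $q=p$ and $\sigma_1=\sigma_2=\sigma$, and \eqref{super} is then the stated bound on $p$. Theorem \ref{thm1} now applies. \qed

\end{document}
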